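\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title{The asymptotic size of the tame degree of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ of exponent $n$, where $|G|\ge 3$ and all classes contain prime divisors. We prove that the tame degree satisfies $\mathsf t(H)\le \mathsf D(G)\big(\mathsf k(G)+2\log n\big)$, where $\mathsf D(G)$ is the Davenport constant and $\mathsf k(G)$ the little cross number. For $p$-groups we show that $\mathsf t(H)\ge (\mathsf D(G)-2)\mathsf k(G)$, so that $\mathsf t(H)\sim \mathsf D(G)\mathsf k(G)$ when the exponent is fixed and the rank grows. For cyclic groups we remove the logarithm: $\mathsf t(H)$ has order of magnitude $n\,\omega(n)$, it is asymptotic to $2n$ along prime powers, and it is asymptotic to $n\,\omega(n)$ as $\omega(n)\to\infty$.
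\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Suppose that an atom $u$ of a monoid divides an element $a$. Unless $u$ is prime, a given factorization of $a$ need not contain $u$, and one may ask how many of its factors must be exchanged to make $u$ appear. The tame degree $\mathsf t(H)$ of the monoid $H$ is the answer in the worst case. It vanishes precisely for factorial monoids, and it controls many other arithmetical invariants (see \cite{GHK}).

Let $H$ be a Krull monoid with finite class group $G$, $|G|\ge3$, and with prime divisors in all classes. Rings of integers of number fields are the classical examples. Our starting point is the work of Gao, Geroldinger and Schmid \cite{GGS}, who analyzed the inequalities
\begin{equation}\label{old}
\mathsf D(G)\le \mathsf t(H)\le 1+\frac{\mathsf D(G)(\mathsf D(G)-1)}{2}.
\end{equation}
By the main theorem of \cite[Section 4]{GGS}, $\mathsf t(H)$ lies between two constant multiples of $r^2$ if $G$ has fixed exponent and rank $r$. For $G=C_p^r$ with an odd prime $p$, their proof gives the constants $1/p$ and $(p-1)^2/2$ as $r\to\infty$. For cyclic groups of order $n\ge 25$ they showed that $\mathsf t(H)>2n-7\sqrt n+10$, while their upper bounds \cite[Theorem 5.2]{GGS} are of order $n\log n$ even for prime $n$. Exact values are known for elementary $2$-groups of even rank and for some small groups (see \cite[Section 6.5]{GHK}, \cite[Theorem 5.1]{GGS} and the discussion in \cite[Section 5]{GZ}). We are not aware of later improvements of these estimates.

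We show that the size of $\mathsf t(H)$ is governed by the product of the Davenport constant and the little cross number. If $G$ has exponent $n$, then
\[
\mathsf d^*(G)\big(\mathsf k^*(G)-\log n\big)\le \mathsf t(H)\le \mathsf D(G)\big(\mathsf k(G)+2\log n\big)
\]
(Theorem \ref{main}). Here $\mathsf d^*(G)$ and $\mathsf k^*(G)$ are the standard lower bounds for $\mathsf D(G)-1$ and $\mathsf k(G)$, and both are attained for $p$-groups. Thus we obtain an asymptotic formula for all $p$-groups of fixed exponent and growing rank. For instance,
\[
\mathsf t(H)=\frac{(p-1)^2}{p}\,r^2+O(rp\log p)\qquad\text{if } G=C_p^r,
\]
so for odd $p$ neither of the earlier constants is the true one. For cyclic groups we prove that $\mathsf t(H)\le n\,\mathsf k(G)+n+O(n^{0.99})$ (Theorem \ref{cyc}). This determines the order of magnitude of $\mathsf t(H)$ for all cyclic groups, and its asymptotic value both for prime powers $n$ and for almost all $n$.

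Both upper bounds come from results on short factorizations of arbitrary zero-sum sequences (Propositions \ref{short} and \ref{shortcyc}). As in \cite[Section 5]{GGS}, we remove long minimal zero-sum subsequences greedily. There they are found by averaging over the generators of a cyclic group. In Section \ref{s3} we average over the characters of an arbitrary group instead. In Section \ref{s5} we add arguments which exploit terms of large multiplicity.

\section{Preliminaries}\label{s2}

For $a,b\in\R$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. The symbols $\omega(n)$, $\tau(n)$ and $\phi(n)$ denote the number of distinct prime divisors of $n$, the number of its divisors, and Euler's function. Logarithms are natural, and all implied constants are absolute. Our notation follows \cite{GHK,GGS}.

\medskip\noindent
{\bf Arithmetic of monoids.} Monoids are commutative and cancellative. Since units play no role, we assume that they are reduced. Let $\mathcal F(P)$ be the free abelian monoid with basis $P$. For $a\in \mathcal F(P)$, let $\mathsf v_p(a)$ be the multiplicity of $p$ in $a$, $|a|$ the length, and $\supp(a)$ the support of $a$. Let $H$ be an atomic monoid with set of atoms $\mathcal A(H)$. For $a\in H$, we denote by $\mathsf Z(a)\subset\mathcal F(\mathcal A(H))$ the set of factorizations of $a$, and by $\mathsf L(a)$ the set of their lengths. The distance of two factorizations is $\mathsf d(z,z')=\max\{|z|,|z'|\}-|\gcd(z,z')|$.

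For $u\in\mathcal A(H)$, let $\mathsf t(H,u)$ be the least $N\in\N_0\cup\{\infty\}$ such that, for all $a\in uH$, each $z\in\mathsf Z(a)$ has distance at most $N$ from some $z'\in\mathsf Z(a)$ containing $u$. The \emph{tame degree} $\mathsf t(H)$ is the supremum of all $\mathsf t(H,u)$.

\medskip\noindent
{\bf Monoids of zero-sum sequences.} Let $G$ be a finite abelian group. A \emph{sequence} over $G$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of $\mathcal F(G)$. We write $\sigma(S)$ for its sum, $\Sigma(S)$ for the set of sums of its nonempty subsequences, and
\[
\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\ord(g_i)}
\]
for its \emph{cross number}. It is \emph{zero-sum free} if $0\notin\Sigma(S)$. The sequences with sum zero form a monoid $\mathcal B(G)$, and we set $\mathsf t(G)=\mathsf t(\mathcal B(G))$. The atoms of $\mathcal B(G)$ are the minimal zero-sum sequences. By an \emph{atom of $S$} we mean a minimal zero-sum subsequence of $S$. We often use that $(-\sigma(T))T$ is an atom whenever $T$ is zero-sum free.

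The maximal length and the maximal cross number of a zero-sum free sequence are denoted by $\mathsf d(G)$ and $\mathsf k(G)$. The maximal length of an atom is $\mathsf D(G)=\mathsf d(G)+1\le |G|$. If
\[
G\cong C_{n_1}\oplus\dots\oplus C_{n_r}\cong C_{q_1}\oplus\dots\oplus C_{q_s}
\]
with $1<n_1\mid\dots\mid n_r$ and prime powers $q_i>1$, then
\[
\mathsf d^*(G)=\sum_{i=1}^r(n_i-1)\le\mathsf d(G)\qquad\text{and}\qquad \mathsf k^*(G)=\sum_{i=1}^s\Big(1-\frac1{q_i}\Big)\le\mathsf k(G).
\]
Krause and Zahlten \cite{KZ} conjectured that $\mathsf k(G)=\mathsf k^*(G)$ for all $G$.

\medskip\noindent
{\bf Krull monoids.} Let $H$ be a Krull monoid with divisor theory $H\hookrightarrow\mathcal F(P)$ and finite class group $G$. Replacing each prime divisor by its class defines a homomorphism $\boldsymbol\beta\colon\mathcal F(P)\to\mathcal F(G)$. It maps $H$ into $\mathcal B(G)$ and atoms to atoms, and $\mathsf L(a)=\mathsf L(\boldsymbol\beta(a))$ for all $a\in H$. If every class contains a prime divisor, then $\mathsf t(G)\le\mathsf t(H)$. For these facts see \cite[Lemma 3.2 and Proposition 3.3]{GGS} and \cite[Sections 3.2 and 3.4]{GHK}.

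We collect the further results that we quote.

\begin{lemma}\label{known}
Let $G$ be a finite abelian group with $|G|\ge 3$.
\begin{enumerate}
\item We have $\mathsf k(G)\le\log|G|$. If $G$ is a $p$-group, then $\mathsf d(G)=\mathsf d^*(G)$ and $\mathsf k(G)=\mathsf k^*(G)$.
\item We have $\mathsf t(G)\ge1+\exp(G)\mathsf k^*(G)$. If $G$ is cyclic of order $n\ge25$, then $\mathsf t(G)>2n-7\sqrt n+10$.
\item If $S=S_1\cdot\ldots\cdot S_k$ is zero-sum free, then $|\Sigma(S)|\ge\sum_{i=1}^k|\Sigma(S_i)|$. If $S$ is zero-sum free and has no repeated term, then $|\Sigma(S)|\ge|S|^2/9$.
\item If $\chi$ is a non-principal Dirichlet character modulo $d$ and $I$ is an interval of integers, then $\sum_{a\in I}\chi(a)=O(\sqrt d\log d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1.\ see \cite[Theorems 5.5.5 and 5.5.9]{GHK}, and for 2.\ see \cite[Proposition 6.5.2]{GHK} and \cite[Lemma 4.1]{GGS}. For 3.\ see \cite[Section 5.3]{GHK}; its second statement is due to Olson \cite{Ol}. Item 4.\ is the P\'olya--Vinogradov inequality \cite[Chapter 23]{Da}.
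\end{proof}

\section{Tameness and short factorizations}\label{s3}

In this section $G$ is a finite abelian group of exponent $n\ge2$. We first recall how the tame degree is bounded by minimal factorization lengths. The argument is that of \cite[Proposition 3.5]{GGS}.

\begin{lemma}\label{reduce}
Let $H$ be a Krull monoid with class group $G$. Suppose that $C\in\R$ satisfies $\min\mathsf L(W)\le\mathsf k(W)+C$ for all $W\in\mathcal B(G)$. Then
\[
\mathsf t(H)\le\max\{\mathsf D(G),\ 1+\mathsf D(G)\mathsf k(G)+C\}.
\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal A(H)$, $a\in uH$ and $z\in\mathsf Z(a)$. Choose a minimal subproduct $v_1\cdot\ldots\cdot v_m$ of $z$ which is divisible by $u$, and set $w=u^{-1}v_1\cdot\ldots\cdot v_m\in H$. Replacing this subproduct by $u$ times a shortest factorization of $w$ moves $z$ by a distance of at most $\max\{m,1+\min\mathsf L(w)\}$.

In $\mathcal F(P)$ we can write $u=s_1\cdot\ldots\cdot s_m$ with $s_i\mid v_i$, and all $s_i\neq1$ by minimality. Hence $m\le|u|\le\mathsf D(G)$. Each $\boldsymbol\beta(s_i^{-1}v_i)$ is a proper subsequence of the atom $\boldsymbol\beta(v_i)$, so it is zero-sum free. Therefore $\mathsf k(\boldsymbol\beta(w))\le\mathsf D(G)\mathsf k(G)$, and the assertion follows from $\mathsf L(w)=\mathsf L(\boldsymbol\beta(w))$.
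\end{proof}

The next lemma is modelled on \cite[Lemma 5.5]{GGS}. The sets selected in the proof of its first part are weakly half-factorial in the sense of \'Sliwa (see \cite{RS}).

\begin{lemma}\label{average}
Let $S$ be a sequence over $G$.
\begin{enumerate}
\item If $\mathsf k(S)>\mathsf d(G)$, then $S$ has an atom $U$ with $\mathsf k(U)\ge1$.
\item If $\mathsf k(S)\le\mathsf d(G)$ and $|S|\ge2t\,\mathsf d(G)$ for a real number $t\ge1$, then $S$ has an atom $U$ with $|U|\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi\in\Hom(G,\R/\Z)$ and $g\in G$, let $\chi^*(g)$ be the representative of $\chi(g)$ with $0<\chi^*(g)\le1$. If $g_1\cdot\ldots\cdot g_\ell$ is an atom, then $\sum_i\chi^*(g_i)$ is a positive integer, and so
\begin{equation}\label{posint}
\chi^*(g_1)+\dots+\chi^*(g_\ell)\ge1 .
\end{equation}
Choose $\chi$ uniformly at random. Then $\chi^*(g)$ is uniformly distributed on the numbers $j/\ord(g)$ with $j\in[1,\ord(g)]$.

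1. The expected number of terms $g$ of $S$ with $\chi^*(g)=1/\ord(g)$ is $\mathsf k(S)$. So for some $\chi$ there are more than $\mathsf d(G)$ such terms. They contain an atom $U$, and $\mathsf k(U)\ge1$ by \eqref{posint}.

2. The probability that $\chi^*(g)\le1/t$ is
\[
\frac{\lfloor\ord(g)/t\rfloor}{\ord(g)}>\frac1t-\frac1{\ord(g)} .
\]
So for some $\chi$ more than $|S|/t-\mathsf k(S)\ge\mathsf d(G)$ terms of $S$ satisfy $\chi^*(g)\le 1/t$. They contain an atom $U$, and $|U|\ge t$ by \eqref{posint}.
\end{proof}

\begin{proposition}\label{short}
Every $W\in\mathcal B(G)$ satisfies $\min\mathsf L(W)\le\mathsf k(W)+2\,\mathsf d(G)\log n$.
\end{proposition}

\begin{proof}
Set $d=\mathsf d(G)$. We remove atoms of cross number at least $1$ from $W$ as long as possible. This takes at most $\mathsf k(W)$ steps. The remaining zero-sum sequence $W'$ does not contain $0$, and $\mathsf k(W')\le d$ by Lemma \ref{average}.1. In particular, $|W'|\le nd$.

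Consider the increasing concave function $f$ with $f(0)=0$ and $f'(x)=\min\{1/2,\,2d/x\}$ for $x>0$. Explicitly,
\[
f(x)=\frac x2\quad\text{for }x\le4d,\qquad f(x)=2d+2d\log\frac{x}{4d}\quad\text{for }x\ge4d .
\]
Let $S$ be a nonempty zero-sum subsequence of $W'$. By Lemma \ref{average}.2, $S$ has an atom $U$ with $|U|\ge\max\{2,|S|/(2d)\}=1/f'(|S|)$. By concavity,
\[
f(|S|)-f(|S|-|U|)\ge|U|f'(|S|)\ge1 .
\]
Induction on $|S|$ now gives $\min\mathsf L(S)\le f(|S|)$, whence $\min\mathsf L(W')\le f(nd)$. Finally, $f(nd)\le2d\log n$. Indeed, for $n\ge4$ this holds because $\log4>1$, and for $n\in\{2,3\}$ because $n/2\le2\log n$.
\end{proof}

\section{Krull monoids whose class group has large rank}\label{s4}

Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r=n$. To complement Proposition \ref{short}, we look for about $\mathsf D(G)$ zero-sum free sequences of large cross number whose sums form an atom and whose product has only one factorization. For elementary $2$-groups such systems appear in \cite[Section 6.5]{GHK}.

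For $j\in[1,r]$, let $E_j$ be a basis of the summand $C_{n_j}$ consisting of elements of prime power order. We set
\[
E=E_1\cup\dots\cup E_r,\qquad c_j=-\sum_{e\in E_j}e,\qquad c'=c_1+\dots+c_{r-1},\qquad c=c'+c_r .
\]
Then $c_j$ generates $C_{n_j}$ and $c$ has order $n$. Moreover, $G=G'\oplus\langle c_r\rangle=G'\oplus\langle c\rangle$, where $G'=\langle c_1,\dots,c_{r-1}\rangle$. Every $x\in G$ is the sum of a unique sequence $A(x)=\prod_{e\in E}e^{a_e}$ with $a_e\in[0,\ord(e)-1]$. This sequence is zero-sum free, and $\mathsf k(A(c))=\mathsf k^*(G)$.

\begin{lemma}\label{lower}
Let $r\ge2$ and $\ell\ge 1$, and let $y_1\cdot\ldots\cdot y_\ell$ be a zero-sum free sequence over $G'$ which does not contain $-c'$. Then
\[
\mathsf t(G)\ge(n-1)\mathsf k^*(G)+\sum_{i=1}^{\ell}\mathsf k\big(A(c+y_i)\big).
\]
\end{lemma}

\begin{proof}
Write $x_1\cdot\ldots\cdot x_m=c^{n-1}\prod_{i=1}^{\ell}(c+y_i)$, so that $m\ge2$. This sequence is zero-sum free. Indeed, projecting to $G'$ along $\langle c\rangle$ shows that a zero-sum subsequence would have to divide $c^{n-1}$. With $x_0=-(x_1+\dots+x_m)$, the sequences
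\[
U=\prod_{i=0}^m(-x_i)\qquad\text{and}\qquad V_i=(-x_i)A(x_i)\quad(i\in[0,m])
\]
are atoms. We have $V_0\cdot\ldots\cdot V_m=UW$, where $W=\prod_{i=0}^mA(x_i)$. Let $z$ be the factorization $V_0\cdot\ldots\cdot V_m$ of $UW$.

The only atoms over $E$ are the sequences $e^{\ord(e)}$. Hence $W$ has a unique factorization, and its length is $\mathsf k(W)$. So $UW$ has a unique factorization $z'$ containing $U$, and $|z'|=1+\mathsf k(W)$.

For $i\ge1$, the element $x_i$ has nonzero components in both $G'$ and $\langle c_r\rangle$, so $-x_i\notin E$. Thus $V_1,\dots,V_m$ are not sequences over $E$. Furthermore, $U$ has at least two terms outside $E$, and hence differs from all $V_i$. Therefore $|\gcd(z,z')|\le1$, and
\[
\mathsf t(G)\ge\mathsf d(z,z')\ge\mathsf k(W)\ge\sum_{i=1}^m\mathsf k(A(x_i)).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a Krull monoid with finite class group $G$ of exponent $n$ and rank $r$. Suppose that $|G|\ge3$ and that all classes contain prime divisors.
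\begin{enumerate}
\item We have
\[
\mathsf d^*(G)\max\Big\{\mathsf k^*(G)-\log n,\ \frac{\mathsf k^*(G)}2\Big\}\le\mathsf t(G)\le\mathsf t(H)\le\mathsf D(G)\big(\mathsf k(G)+2\log n\big).
\]
\item If $G$ is a $p$-group, then
\[
\big(\mathsf D(G)-2\big)\mathsf k(G)\le\mathsf t(H)\le\mathsf D(G)\big(\mathsf k(G)+2\log n\big).
\]
In particular, $\mathsf t(H)\sim\mathsf D(G)\mathsf k(G)$ as $r/\log n\to\infty$. If moreover $G=C_n^r$, then
\[
\mathsf t(H)=\frac{(n-1)^2}{n}\,r^2+O(rn\log n).
\]
\item If $G=C_n^r$ with an arbitrary fixed $n\ge2$, then, as $r\to\infty$,
\[
(1-o(1))\,\mathsf D(G)\mathsf k^*(G)\le\mathsf t(H)\le(1+o(1))\,\mathsf D(G)\mathsf k(G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $2\log n>1$, we have $1+2\mathsf d(G)\log n\le2\mathsf D(G)\log n$. So the upper bound in 1.\ follows from Lemma \ref{reduce} and Proposition \ref{short}. As $\mathsf k(G)\ge r/2$, it implies the other upper bounds.

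For the lower bounds, set $\lambda_j=\sum_{e\in E_j}1/\ord(e)$. We claim that
\begin{equation}\label{lb}
\mathsf t(G)\ge\mathsf d^*(G)\mathsf k^*(G)-\sum_{j=1}^{r-1}(n_j-1)\lambda_j .
\end{equation}
If $r=1$, or if $r=2$ and $n_1=2$, then $\mathsf d^*(G)\le n$, and \eqref{lb} follows from Lemma \ref{known}.2. Otherwise $c_j\ne-c'$ for all $j<r$, and Lemma \ref{lower} applies to $\prod_{j<r}c_j^{n_j-1}$. The multiplicity of $e$ in $A(c+c_j)$ is $\ord(e)-2$ for $e\in E_j$ and $\ord(e)-1$ for all other $e\in E$. Hence $\mathsf k(A(c+c_j))=\mathsf k^*(G)-\lambda_j$, and \eqref{lb} follows.

\smallskip
1. For $j<r$ we have $\lambda_j\le\sum_{p\mid n}1/p\le\log n$. We also have $\lambda_j\le\mathsf k^*(C_{n_j})\le\mathsf k^*(G)/2$, because $n_j\mid n_r$. Now apply \eqref{lb}.

\smallskip
2. Here $\lambda_j=1/n_j$, so the sum in \eqref{lb} is at most $\mathsf k^*(G)$. The assertions follow from Lemma \ref{known}.1.

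\smallskip
3. Let $\delta=\sup_{b\in\N}\mathsf d(C_n^b)/b$. This is finite because $\mathsf d(C_n^b)\le n\,\mathsf k(C_n^b)\le nb\log n$, and we have $\mathsf D(G)\le\delta r+1$. Given $\varepsilon>0$, fix $b$ with $\mathsf d(C_n^b)\ge(1-\varepsilon)\delta b$. Let $r$ be so large that $s=\lfloor(r-1)/b\rfloor\ge2$.

Choose $s$ disjoint subsets of $\{c_1,\dots,c_{r-1}\}$ of size $b$. In each of the subgroups which they generate, choose a zero-sum free sequence of length $\mathsf d(C_n^b)$. The product of these $s$ sequences is zero-sum free and does not contain $-c'$. Each of its terms $y$ satisfies $\mathsf k(A(c+y))\ge(1-b/r)\mathsf k^*(G)$. By Lemma \ref{lower},
\[
\mathsf t(G)\ge s(1-\varepsilon)\delta b\Big(1-\frac br\Big)\mathsf k^*(G)\ge(1-\varepsilon-o(1))\,\mathsf D(G)\mathsf k^*(G).\qedhere
\]
\end{proof}

\begin{remarks}
1. By Lemma \ref{known}.1, we always have $\mathsf t(H)\le3\,\mathsf D(G)\log|G|$. For fixed rank and growing exponent this is $n^{1+o(1)}$, whereas the upper bound in \eqref{old} has order at least $n^2$.

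2. If $n$ is not a prime power, then $\mathsf d(C_n^r)-\mathsf d^*(C_n^r)$ grows linearly in $r$ by \cite[Theorem 1.1]{GGWZ}. So the lower bound in Theorem \ref{main}.3 is stronger than the one in Theorem \ref{main}.1. Under the Krause--Zahlten conjecture, Theorem \ref{main}.3 is an asymptotic formula for every $n$.

3. For $G=C_2^r$ with even $r$ we have $\mathsf t(H)=1+r^2/2=\mathsf D(G)\mathsf k(G)-r/2+1$ by \cite[Theorem 5.1]{GGS}. Thus the error term in Theorem \ref{main}.2 cannot in general be replaced by $o(r)$. Our results do not decide the conjecture, recorded in \cite[Section 5]{GZ}, that $\mathsf t(H)=2+r(r-1)/2$ for $G=C_2^r$ with odd $r\ge5$.
\end{remarks}

\section{Krull monoids whose class group is cyclic}\label{s5}

For cyclic groups, the logarithmic term can dominate the upper bound in Theorem \ref{main}. We now replace it by a constant which is asymptotically optimal for groups of prime power order.

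\begin{theorem}\label{cyc}
Let $H$ be a Krull monoid with cyclic class group $G$ of order $n\ge3$, and suppose that all classes contain prime divisors.
\begin{enumerate}
\item We have $1+n\,\mathsf k^*(G)\le\mathsf t(H)\le n\,\mathsf k(G)+n+O(n^{0.99})$.
\item If $n$ is a prime power, then $\mathsf t(H)=2n+O(n^{0.99})$.
\item We have $\frac12n\,\omega(n)\le\mathsf t(H)\le2n\,\omega(n)+n+O(n^{0.99})$. Moreover, $\mathsf t(H)\sim n\,\omega(n)$ as $\omega(n)\to\infty$.
\end{enumerate}
\end{theorem}

The theorem rests on the following counterpart of Proposition \ref{short}. Both proofs will be completed after a series of lemmas.

\begin{proposition}\label{shortcyc}
If $G$ is cyclic of order $n$, then every $W\in\mathcal B(G)$ satisfies
\[
\min\mathsf L(W)\le\mathsf k(W)+n+O(n^{0.99}).
\]
\end{proposition}

The term $n$ cannot be lowered. Indeed, if $g$ generates $G$, then $W=g^{n-1}(-g)^{n-1}$ has $\mathsf L(W)=\{n-1\}$ and $\mathsf k(W)<2$.

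\medskip
{\it Until the end of the proof of Proposition \ref{shortcyc}, $G$ is cyclic of order $n$, where $n$ exceeds a sufficiently large absolute constant. We set}
\[
R=n^{1/40}\qquad\text{\it and}\qquad q=\lfloor n/R\rfloor,\qquad\text{\it so that}\qquad n/q\le2R .
\]

We call a sequence $S$ \emph{reduced} if $\mathsf v_g(S)<\ord(g)$ for all $g\in G$. An element $g\in\supp(S)$ is \emph{heavy} if $\mathsf v_g(S)>q$, and \emph{light} otherwise. The terms of the two kinds form the \emph{heavy part} and the \emph{light part} of $S$. Note that the heavy elements of a reduced sequence have order greater than $q$.

We use the divisor bound $\tau(m)\le n^{o(1)}$ for $m\le n^2$. We also use that, for $d\mid n$, any $M$ consecutive integers include at least
\begin{equation}\label{sieve}
M\frac{\phi(d)}d-2^{\omega(d)}
\end{equation}
integers coprime to $d$, and that $d/\phi(d)\le2^{\omega(d)}\le\tau(n)$.

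The first lemma disposes of the light elements.

\begin{lemma}\label{light}
Let $S$ be a sequence over $G\setminus\{0\}$ with $\mathsf v_g(S)\le q$ for all $g\in G$.
\begin{enumerate}
\item If $S$ is zero-sum free, then $|S|\le3\sqrt{nq}$.
\item We can write $S=U_1\cdot\ldots\cdot U_kS'$ with atoms $U_1,\dots,U_k$ and $k+|S'|=O(n^{0.99})$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $S=S_1\cdot\ldots\cdot S_q$, where no $S_i$ has a repeated term. By Lemma \ref{known}.3, we have $n\ge\sum_i|S_i|^2/9\ge|S|^2/(9q)$.

2. Set $\Gamma=13\,\tau(n)^2\sqrt{nq}$, and let $d>1$ be a divisor of $n$. Let $T$ be a subsequence of $S$ whose terms all have order $d$, and suppose that $t=|T|/\Gamma\ge1$. We claim that $T$ has an atom of length at least $t$.

Since $|T|\le dq\le d\,\Gamma$, we have $t\le d$. So $M=\lfloor d/t\rfloor$ satisfies $M\ge d/(2t)$ and $M\ge 1$. Let $\phi_M$ be the number of integers in $[1,M]$ coprime to $d$. Then $\phi_M\ge M/(2\tau(n)^2)$. This follows from \eqref{sieve} if $M\ge2\cdot4^{\omega(d)}$, and from $\phi_M\ge1$ otherwise.

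Let $e$ run through the elements of order $d$. On average, the number of terms of $T$ in $\{e,2e,\dots,Me\}$ is
\[
\frac{|T|\phi_M}{\phi(d)}\ge\frac{|T|M}{2\tau(n)^2d}\ge\frac{\Gamma}{4\tau(n)^2}>3\sqrt{nq}.
\]
By 1., for some $e$ these terms contain an atom $(m_1e)\cdot\ldots\cdot(m_\ell e)$ with $m_i\in[1,M]$. As $d$ divides $m_1+\dots+m_\ell$, we get $\ell\ge d/M\ge t$. This proves the claim.

We apply the claim repeatedly to the terms of order $d$. Their number is at most $n^2$ at the start, and each step multiplies it by at most $1-1/\Gamma$. After at most $2\Gamma\log n+1$ steps, fewer than $\Gamma$ of them remain. Summing over $d$ gives $k+|S'|=O(\tau(n)\Gamma\log n)$, and this is at most $n^{1-1/80+o(1)}$.
\end{proof}

As long as there are many heavy elements, a single atom suffices to make one of them light.

\begin{lemma}\label{many}
Let $S$ be a reduced sequence with more than $R^3\sqrt n$ heavy elements. Then $S$ has an atom $g^ah$, where $g\neq h$ are heavy and $\mathsf v_g(S)-a\in[1,q]$.
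\end{lemma}

\begin{proof}
Set $w=\lfloor q/2\rfloor$. The range $[q+1,n]$ is covered by $O(R)$ intervals $[v+1,v+w]$ with integers $v\ge q$. Hence there are such a $v$, a divisor $d$ of $n$, and a set $A$ of heavy elements of order $d$ with multiplicities in $[v+1,v+w]$, such that $|A|\gg R^2\sqrt n/\tau(n)$. We identify the subgroup of order $d$ with $\Z/d\Z$, so that $A$ consists of units. Let $I=[v-w+1,v]\subset[1,d-1]$.

The number of triples $(g,h,a)\in A\times A\times I$ with $h=-ag$ equals
\[
\frac1{\phi(d)}\sum_{\chi\bmod d}\chi(-1)\Big|\sum_{g\in A}\chi(g)\Big|^2\sum_{a\in I}\chi(a).
\]
By \eqref{sieve}, the principal character contributes at least $|A|^2(w-\tau(n)^2)/d\ge|A|^2/(4R)$. By Lemma \ref{known}.4 and orthogonality, the other characters contribute $O(|A|\sqrt n\log n)$. Since $R/(\tau(n)\log n)\to\infty$, there is at least one such triple.

For this triple we have $\mathsf v_g(S)-a\in[1,2w-1]$. In particular, $a+1<d$, so $h\ne g$ and $g^ah$ is an atom of $S$.
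\end{proof}

If two heavy elements do not give rise to a long atom, then they satisfy a short relation.

\begin{lemma}\label{two}
Let $g,h\in G$ be distinct elements of order greater than $q$, and let $1\le t\le q/2$. If $g^qh^q$ has no atom of length at least $t$, then there are $x,y\in\N$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $yh=xg$ and $x,y\le2R$.
\item[(b)] $yh=-xg$, $x<t$ and $y\le4R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $\Lambda=\{(a,b)\in\Z^2\mid ag+bh=0\}$ has index $N=|\langle g,h\rangle|\le n$ in $\Z^2$. The box $[0,q]\times[0,N/q]$ has more than $N$ points. So there is a nonzero $(x',y)\in\Lambda$ with $|x'|\le q$ and $0\le y\le N/q\le2R$. We may assume that it is a primitive vector of $\Lambda$. Since both orders exceed $q$, we have $x'\ne0$ and $y\ne0$.

If $x'>0$, then $g^{x'}h^y$ has an atom $g^ah^b$. Here $a,b\ge1$, $a<t$ and $b\le 2R$, so (b) holds.

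Now let $x=-x'>0$, so that $yh=xg$. If $x\le2R$, then (a) holds. Suppose that $x>2R$. As $(-x,y)$ is part of a basis of $\Lambda$, the map $(a,b)\mapsto ya+xb$ sends $\Lambda$ onto $N\Z$, with kernel $\Z(-x,y)$. Hence there is $(a,b)\in\Lambda$ with
\[
ya+xb=N\qquad\text{and}\qquad 0\le q-x<a\le q .
\]
From $ya\le N$ and $0<a<\ord(g)$ we get $b\ge1$. Also $b\le N/x\le q$. The zero-sum sequence $g^ah^b$ is minimal, because a proper nonempty zero-sum subsequence $g^{a'}h^{b'}$ would give $0<ya'+xb'<N$. Therefore $a<t$. This implies $x>q-t\ge q/2$ and $b\le2n/q\le4R$. So the relation $bh=-ag$ gives (b).
\end{proof}

\begin{lemma}\label{heavy}
Let $S$ be a reduced sequence all of whose elements are heavy.
\begin{enumerate}
\item If $S$ has no atom of length at least $n^{2/3}$, then $|\supp(S)|\le n^{0.44}$.
\item If $S$ has no atom of length at least $\sqrt q$, then $|S|\le2n$.
\end{enumerate}
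\end{lemma}

\begin{proof}
Let $t=n^{2/3}$ in the first case and $t=\sqrt q$ in the second. Fix $g\in\supp(S)$, and let $h\in\supp(S)\setminus\{g\}$. Condition (a) of Lemma \ref{two} is symmetric in $g$ and $h$. If it fails, then the lemma, applied to both $(g,h)$ and $(h,g)$, yields
\[
yh=-xg\quad\text{and}\quad y'g=-x'h,\qquad\text{where } 1\le x,x'<t\ \text{ and }\ y,y'\in[1,4R].
\]
Then $yy'g=-x'yh=xx'g$, that is,
\begin{equation}\label{cong}
xx'\equiv yy'\pmod{\ord(g)}.
\end{equation}

1. For given $x$ and $y$, each of the equations $yh=xg$ and $yh=-xg$ has at most $y$ solutions $h$, because $G$ is cyclic. So at most $(2R)^3$ elements $h$ satisfy (a). For given $y$ and $y'$, the congruence \eqref{cong} leaves at most $1+t^2/q$ values for $xx'$, and each value has at most $n^{o(1)}$ divisors $x$. Hence
\[
|\supp(S)|\le1+(2R)^3+(4R)^3\big(1+2Rn^{1/3}\big)n^{o(1)}\le n^{13/30+o(1)}\le n^{0.44}.
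\]

2. Now $xx'<q$ and $yy'\le16R^2\le q$, while $\ord(g)>q$. So \eqref{cong} is an equality, and $x\le16R^2$. Thus $S=S_+S_-$, where $S_+$ and $S_-$ have disjoint supports and every $h\in\supp(S_\pm)$ satisfies $yh=\pm xg$ for some $x,y\in[1,16R^2]$. It suffices to show that $S_+$ and $S_-$ are zero-sum free.

Assume that $S_\pm$ is not. We multiply its full powers $h^{\mathsf v_h(S)}$ together one at a time. This gives a zero-sum free product $T$ of full powers and an element $h\in\supp(S_\pm)\setminus\supp(T)$ such that $h^{\mathsf v_h(S)}T$ has an atom $h^bT_0$, where $b\ge1$ and $T_0\mid T$. Its length is less than $\sqrt q$, and $T_0$ is nonempty because $S$ is reduced.

Choose $h_1\in\supp(T)$. Combining the relations for $h$ and $h_1$, which carry the same sign, we find $X,Y\in[1,256R^4]$ with $Yh=Xh_1$. The nonempty sequence $h_1^{bX}T_0^{Y}$ has sum $Y(bh+\sigma(T_0))=0$ and length at most $256R^4\sqrt q\le q$. Its terms lie in $\supp(T)$, and every element of $\supp(T)$ has multiplicity greater than $q$ in $T$. So it divides $T$, a contradiction.
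\end{proof}

The heavy terms left over by Lemma \ref{heavy} may require about $n$ atoms, as the example after Proposition \ref{shortcyc} shows. They can be absorbed much faster if many distinct elements are available.

\begin{lemma}\label{absorb}
Let $g\in G$ have order greater than $q$, and let $B\subset G\setminus\{0,g\}$ with $|B|\ge n^{4/5}$. Then $g^q\prod_{b\in B}b$ has an atom which contains $g$ at least $n^{2/3}$ times and has at most $3\sqrt n+1$ other terms.
\end{lemma}

\begin{proof}
Let $X$ be a maximal subsequence of $\prod_{b\in B}b$ such that $g^qX$ is zero-sum free. By Lemma \ref{known}.3, we have $|X|\le3\sqrt n$. Set $\Sigma_0=\Sigma(X)\cup\{0\}$. Every $b\in B\setminus\supp(X)$ has a representation
\[
-b=\sigma(X_b)+j_bg\qquad\text{with } X_b\mid X\text{ and }j_b\in[0,q],
\]
and we choose one with $j_b$ maximal. Then $bX_bg^{j_b}$ is an atom. So we are done unless $j_b<n^{2/3}$ for all $b$, which we now assume.

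Call $a\in\Sigma_0$ \emph{initial} if $a-ig\notin\Sigma_0$ for all $i\in[1,q/2]$. Since $j_b$ is maximal and $j_b\le q/2$, each $\sigma(X_b)$ is initial. For initial $a$, the sets $\{a-ig\mid i\in[0,q/2]\}$ are pairwise disjoint, and each has more than $q/2$ elements. So there are at most $2n/q\le4R$ initial elements. This gives $|B|\le3\sqrt n+4R(n^{2/3}+1)<n^{4/5}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shortcyc}]
We first remove atoms $g^{\ord(g)}$ from $W$ as long as possible. These are at most $\mathsf k(W)$ atoms, and the rest is reduced. For bounded $n$ the rest has bounded length, so we may assume that $n$ is large. We continue to remove atoms in five steps. The words heavy and light always refer to the sequence which currently remains, so the heavy part can only shrink.

\smallskip\noindent
STEP 1. While there are more than $R^3\sqrt n$ heavy elements, we remove an atom $g^ah$ given by Lemma \ref{many}. Let $s$ be the number of atoms removed. Each of them turns its element $g$ into a light element which still occurs. Steps 1 to 3 use only heavy terms. Hence $s\le n$, and after Step 3 there will be at least $s$ distinct light elements.

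\smallskip\noindent
STEP 2. The heavy part now has length at most $R^3n^{3/2}$. While it has an atom of length at least $n^{2/3}$, we remove one. This uses at most $R^3n^{5/6}\le n^{0.91}$ atoms. By Lemma \ref{heavy}.1, the heavy part then has length at most $n^{1.44}$.

\smallskip\noindent
STEP 3. While the heavy part has an atom of length at least $\sqrt q$, we remove one. This uses at most $n^{1.44}/\sqrt q\le n^{0.96}$ atoms. By Lemma \ref{heavy}.2, the heavy part then has length at most $2n$.

\smallskip\noindent
STEP 4. This step is carried out only if $s\ge n^{9/10}$. Let $B$ be the set of light elements at its start. While there is a heavy element $g$, we remove an atom given by Lemma \ref{absorb} and delete from $B$ the elements it contains. There are at most $2n^{1/3}$ rounds, and together they delete $O(n^{5/6})$ elements from $B$. So $|B|\ge n^{4/5}$ throughout, and in the end no heavy element is left.

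\smallskip\noindent
STEP 5. We apply Lemma \ref{light}.2 to the light part and remove the $O(n^{0.99})$ atoms it provides.

\smallskip
What remains is a zero-sum sequence $W'$ over $G\setminus\{0\}$, and it is a product of at most $|W'|/2$ atoms. If $s\ge n^{9/10}$, then $|W'|=O(n^{0.99})$. Otherwise $|W'|\le2n+O(n^{0.99})$. In both cases
\[
s+\frac{|W'|}2\le n+O(n^{0.99}).
\]
Since Steps 2 to 5 use $O(n^{0.99})$ atoms, the assertion follows.
\end{proof}

It remains to estimate the cross number of a cyclic group. The bounds we need go back to Krause and Zahlten \cite{KZ} and Girard \cite{Gi}, and we include a short proof.

\begin{lemma}\label{cross}
For $n\ge2$ we have $\omega(n)/2\le\mathsf k^*(C_n)\le\mathsf k(C_n)\le2\omega(n)$. Both $\mathsf k^*(C_n)$ and $\mathsf k(C_n)$ are asymptotic to $\omega(n)$ as $\omega(n)\to\infty$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_k$ be the prime divisors of $n$. The lower bounds follow from $\mathsf k^*(C_n)\ge\sum_i(1-1/p_i)$.

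Let $S$ be a shortest zero-sum free sequence with $\mathsf k(S)=\mathsf k(C_n)$. Let $d>1$ be a divisor of $n$ with least prime divisor $p$. Among any $p$ terms of order $d$, there are at least two whose sum lies in the subgroup of order $d/p$. Replacing them by their sum would keep $S$ zero-sum free and shorten it without lowering its cross number. So $S$ has at most $p-1$ terms of order $d$. Grouping the divisors $d$ by their least prime divisor, we get
\[
\mathsf k(C_n)\le\sum_{i=1}^k\Pi_i,\qquad\text{where}\qquad\Pi_i=\prod_{j=i+1}^k\Big(1-\frac1{p_j}\Big)^{-1}.
\]
For $j\ge2$ we have $p_j\ge2j-1$, and hence $(1-1/p_j)^{-2}\le(2j-1)/(2j-3)$. Thus $\Pi_i^2\le(2k-1)/(2i-1)$, and $\sum_{i\le m}\Pi_i\le2\sqrt{km}$ for all $m\le k$. In particular, $\mathsf k(C_n)\le2k$.

Now fix $\varepsilon>0$. For $i>\varepsilon k$ we have $\log\Pi_i\le k/p_i$, which tends to $0$ uniformly as $k\to\infty$ because $p_i/i\to\infty$. Therefore $\mathsf k(C_n)\le(1+2\sqrt\varepsilon+o(1))k$.
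\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
1. The lower bound follows from Lemma \ref{known}.2. Since $\mathsf D(G)=n$, the upper bound follows from Lemma \ref{reduce} and Proposition \ref{shortcyc}.

2. By Lemma \ref{known}.1 we have $\mathsf k(G)=1-1/n$, so 1.\ gives $\mathsf t(H)\le2n+O(n^{0.99})$. The matching lower bound is the one from \cite{GGS} stated in Lemma \ref{known}.2.

3. This follows from 1.\ and Lemma \ref{cross}.
\end{proof}

\end{document}
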